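\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\h}{H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathsf S}

\newtheorem{theorem}{Theorem}[section]
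\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Finite syzygy type and quadratic blow-ups]{Finite syzygy representation type, Golod rings, and quadratic blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring of arbitrary dimension and depth. Iterating a quadratic approximation of the blow-up produces a tree of local rings, the descendants of $R$. We prove that $R$ has finite syzygy representation type if it has only finitely many singular descendants and each of them is defined by an ideal that is a Koszul module. In that case the syzygies of order twice the embedding dimension already have finite type. We prove the converse for all local rings of residue characteristic two, and for all local rings of codepth at most three. In general, the converse holds exactly when the descendants are Golod. We also show that if the syzygies of the residue field have finitely many indecomposable summands, then $R$ is generalized Golod, and that in residue characteristic two this finiteness characterizes Golod rings.
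\end{abstract}

\maketitle

\section{Introduction}

Finiteness conditions on modules impose strong restrictions on a local ring. A Cohen--Macaulay local ring with finitely many indecomposable maximal Cohen--Macaulay modules has an isolated singularity, by the work of Auslander, Huneke, Leuschke, and Wiegand. If it is Gorenstein, then it is a hypersurface, by a theorem of Herzog. See \cite{LW} for these results.

A weaker condition makes sense for every commutative Noetherian local ring $(R,\m,k)$. Let $\md(R)$ be the category of finitely generated modules and $\fl(R)$ that of modules of finite length. We say that $R$ has \emph{finite syzygy type} if, for some $n$, the $n$-th syzygies of the modules in $\fl(R)$ have only finitely many indecomposable summands up to isomorphism.

Dey, Kimura, Liu, and Otake \cite[Theorem 1.1 and Corollary 3.12]{DKLO} proved that the completion of such a ring has an isolated singularity. They also characterized finite syzygy type for Cohen--Macaulay rings of dimension two with algebraically closed residue field. There it amounts to having a rational singularity; this builds on \cite{DITV,IW}. In dimension one, Dao \cite{Dao} and Isobe and Kumashiro \cite{IK} obtained finiteness results for reflexive modules over Arf rings. Mifune \cite{Mif} gave a sufficient condition that applies to some rings which are not Cohen--Macaulay.

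Our aim is a characterization with no assumption on dimension or depth. The \emph{quadratic blow-up} of $R$ is
$$X(R)=\Proj\bigl(\Sym_R(\m)/(\ker(\Sym^2_R\m\to\m^2))\bigr).$$
The \emph{descendants} of $R$ are $R$ itself, the local rings at the closed points of $X(R)$, the local rings at the closed points of their quadratic blow-ups, and so on. We say that $R$ has a \emph{Koszul presentation} if $\widehat R\cong Q/I$, where $(Q,\n)$ is regular, $I\subseteq\n^2$, and $\gr_\n I=\bigoplus_j\n^jI/\n^{j+1}I$ has a linear resolution over $\gr_\n Q$. The \emph{codepth} of $R$ is its embedding dimension minus its depth.

\begin{theorem}\label{T1}
(See \ref{proofT1}) Let $(R,\m,k)$ be a commutative Noetherian local ring of embedding dimension $e$. Consider the following conditions:
\begin{enumerate}
\item $\add\Omega^n\fl(R)$ has finite representation type for some $n\geq0$.
\item $\add\Omega^{2e}\md(R)$ has finite representation type.
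\item $R$ has only finitely many singular descendants, and each of them has a Koszul presentation.
\end{enumerate}
Then $(3)\Longrightarrow(2)\Longrightarrow(1)$. Condition $(3)$ holds if and only if $(1)$ holds and all descendants of $R$ are Golod. The three conditions are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ has characteristic $2$.
\item[(b)] $R$ has codepth at most $3$.
\item[(c)] $R$ is Cohen--Macaulay of dimension $2$ and $k$ is algebraically closed.
\end{enumerate}
\end{theorem}

Case (c) is the setting of \cite[Theorem 1.1(2)]{DKLO}, and we use their result there. Cases (a) and (b) allow Artinian rings, curve singularities, and rings that are not Cohen--Macaulay.

If the tangent cone is defined by quadrics, then $X(R)$ is the usual blow-up. In general it has extra components, possibly of dimension larger than $\dim R$, and they govern the answer. For instance, let $e\ge2$ and $s\ge2$. The Artinian ring $k[x_1,\dots,x_e]/(x_1,\dots,x_e)^s$ has finite syzygy type if and only if $s\leq3$; for $s=3$ its quadratic blow-up is $\mathbb P^{e-1}$. The cone over six general points of $\mathbb P^2$ also has finite syzygy type. See Section \ref{Sec-ex}.

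The Golod property needed in Theorem \ref{T1} comes from the next result, which involves only the residue field. Here $\pi^*(R)$ is the homotopy Lie algebra.

\begin{theorem}\label{T2}
(See \ref{proofT2}) Suppose that the modules $\Omega^n_{\widehat R}k$, $n\geq1$, have altogether only $r<\infty$ indecomposable summands up to isomorphism. This holds if $R$ has finite syzygy type. Then:
\begin{enumerate}
\item The Lie algebra $\pi^{>r}(R)$ is free. Thus $R$ is generalized Golod in the sense of \cite{Av94}.
\item If $k$ has characteristic $2$, or if $R$ has codepth at most $3$, then $R$ is Golod.
\end{enumerate}
\end{theorem}

Cuong, Dao, Eisenbud, Kobayashi, Polini, and Ulrich \cite{CDEKPU} showed that Golod rings satisfy this hypothesis, by means of an explicit decomposition of $\Omega^{e+1}k$. Cuong and Kobayashi \cite{CK} proved that this particular decomposition forces the Golod property. By Theorem \ref{T2}, in residue characteristic two the finiteness alone characterizes Golod rings.

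One case remains open. We do not know whether finite syzygy type implies the Golod property when the codepth is at least $4$ and the residue characteristic is not $2$. This is the only obstacle to the equivalence of (1)--(3) for all local rings.

\section{Notation and terminology}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring of embedding dimension $e$, and $R$-modules are finitely generated. Regular rings count as Golod.

\begin{chunk}\label{known}
\textbf{Finite representation type.} Syzygies are taken in minimal free resolutions. The category $\add\mathcal X$ consists of the summands of finite direct sums of modules in $\mathcal X$. It has \emph{finite representation type} if it has finitely many indecomposable objects up to isomorphism. This holds if and only if $\mathcal X\subseteq\add G$ for some module $G$. Also, $M\in\add G$ if and only if $\widehat M\in\add\widehat G$. See \cite[Theorem 2.2 and Proposition 2.18]{LW}.

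By \cite[Proposition 4.2 and Corollary 3.12]{DKLO}, $R$ has finite syzygy type if and only if $\widehat R$ does, and then both rings have an isolated singularity.
\end{chunk}

\begin{chunk}
\textbf{Descendants and Koszul presentations.} The scheme $X(R)$ is projective over $R$, and its structure map is an isomorphism over the punctured spectrum. Its formation commutes with completion. Hence the descendants of $R$ and of $\widehat R$ correspond to each other and have the same completions. Descendants are counted as points, not up to isomorphism. Those of a regular ring are regular.

The condition on $I$ in a Koszul presentation says that $I$ is a Koszul $Q$-module in the sense of Herzog and Iyengar \cite{HI}. It is the local form of componentwise linearity.
\end{chunk}

\begin{chunk}
\textbf{Depth of complexes.} For a complex $C$ with finitely generated total homology, $\depth C=\inf\{i\mid\Ext^i_R(k,C)\ne0\}$. It is unchanged by restriction along a surjection of local rings. If $R$ is regular, then $\pd_RC=\dim R-\depth C$.
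\end{chunk}

\begin{chunk}\label{Lie}
\textbf{The homotopy Lie algebra.} We use the following facts from \cite[Sections 7.2 and 10.2]{Av98}. The Hopf algebra $E=\Ext^*_R(k,k)$ is the enveloping algebra $U(\pi)$ of a graded Lie algebra $\pi=\pi^*(R)$. The ring $R$ is Golod if and only if $\pi^{\geq2}$ is free, that is, $U(\pi^{\ge2})$ has global dimension at most one.

Write $\widehat R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. The \emph{minimal model} $Q[V]\to\widehat R$ is a DG algebra resolution on exterior variables of odd degree and polynomial variables of positive even degree. There are finitely many variables in each degree, and $\partial V\subseteq(\n,V)^2$. The space $\pi^{i+1}$ is dual to $kV_i$. The Lie structure of $\pi^{\ge2}$ is dual to the quadratic part $\partial_2$ of the differential of $k[V]$.

Thus $(k[V],\partial_2)$ is the standard cochain algebra of $\pi^{\geq2}$. For a subalgebra $\g\subseteq\pi^{\ge2}$, let $C(\g)$ be its quotient by the linear forms vanishing on $\g$. The cohomology of $C(\g)$ in word length $l$ is $\h^l(\g)=\Ext^l_{U(\g)}(k,k)$; see \cite{Pr}.
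\end{chunk}

\section{The Golod property}

This section proves Theorem \ref{T2}. We first check that finite syzygy type controls all high syzygies at once.

\begin{lem}\label{alln}
If $R$ has finite syzygy type, then there are a module $G$ and an integer $n_0$ such that $\Omega^n\fl(R)\subseteq\add G$ for all $n\geq n_0$.
\end{lem}

\begin{proof}
Choose $n_0\geq\max\{\dim R,1\}$ and $G$ such that $\add G$ contains $R$ and $\Omega^{n_0}\fl(R)$. It suffices to show that $N=\Omega^{n_0}M$ lies in $\add G$ whenever $M$ is locally free on the punctured spectrum $W$. Computing with an injective resolution of $N$ gives an exact sequence
$$\varinjlim_s\Ext^{n_0}_R(M/\m^sM,N)\to\Ext^{n_0}_R(M,N)\to\h^{n_0}(W,\mathcal Hom(M,N)).$$
The last term vanishes, because $W$ is covered by $\dim R$ affine open sets. So the class of $1_N$ lifts to some $\Ext^{n_0}_R(M/\m^sM,N)$. This means that $1_N$ factors through $\Omega^{n_0}(M/\m^sM)$ modulo maps factoring through a free module.
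\end{proof}

\begin{lem}\label{rank}
Assume the hypothesis of Theorem \ref{T2}. Let $B$ be a Hopf subalgebra of $E$ satisfying one of the following conditions:
\begin{enumerate}
\item $B^i=0$ for $1\leq i\leq r$.
\item $k$ has a finite resolution by finitely generated graded free $B$-modules.
\end{enumerate}
Then $B$ has global dimension at most one.
\end{lem}

\begin{proof}
We may assume that $R$ is complete. By \cite{MM}, $E$ is free over $B$. Put $b_i=\dim_kE^i$ and $W_n=E/E^{\geq n}$. As a left $E$-module, $\Ext^*_R(\Omega^nk,k)$ is the shifted truncation $E^{\geq n}(n)$. Hence, for $n\ge1$, all these truncations are finite direct sums of copies of $r$ fixed graded modules. The values of an additive invariant on them therefore span a space of dimension at most $r$.

(1) Let $\tau(z)$ be the Hilbert series of $\Tor_2^B(k,k)$. For $1\leq n\leq r+1$, the algebra $B$ acts trivially on $W_n$, so
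$$\Tor^B_1(k,E^{\geq n})\cong\Tor^B_2(k,W_n)\cong\Tor_2^B(k,k)\otimes_kW_n.$$
Thus $\Tor_1^B(k,E^{\geq n}(n))$ has Hilbert series $\tau(z)z^{-n}\sum_{i<n}b_iz^i$. If $\tau\neq0$, these $r+1$ series have distinct orders and are linearly independent, a contradiction. So $\Tor^B_2(k,k)=0$.

(2) Suppose that $g=\pd_Bk\geq2$. Then $\Ext^g_B(k,B)$ is a nonzero finitely generated module. Let $\tau(z)$ be its Hilbert series, a nonzero Laurent series. The module $\Hom_k(W_n,B)$ with the diagonal action is free on $W_n^*$. Therefore
$$\Ext^{g-1}_B(E^{\geq n},B)\cong\Ext^g_B(k,\Hom_k(W_n,B))\cong W_n^*\otimes_k\Ext^g_B(k,B).$$
So $\Ext^{g-1}_B(E^{\geq n}(n),B)$ has Hilbert series $\tau(z)\sum_{i<n}b_iz^{n-i}$. The polynomial factors have distinct degrees. Hence these series are linearly independent for $n\geq1$, again a contradiction.
\end{proof}

\begin{chunk}\label{proofT2}
\begin{proof}[Proof of Theorem \ref{T2}]
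The assertion about finite syzygy type follows from Lemma \ref{alln}. We may assume that $R$ is complete and singular, so $r\ge1$. Part (1) is Lemma \ref{rank}(1) for $B=U(\pi^{>r})$. For (2), put $A=U(\pi^{\geq2})$.

Assume first that $R$ has codepth at most $3$. Then $R$ is the image of a complete intersection $S$ under a Golod homomorphism \cite{AKM}. The kernel of $\pi^*(R)\to\pi^*(S)$ is free \cite{Av86} and contains $\pi^{\geq3}$. So $\pi^{\ge3}$ is free. As $\pi^{\ge2}/\pi^{\ge3}$ is even and finite dimensional, $A$ has finite global dimension. For such rings $\Ext^*_E(k,k)$ is Noetherian \cite{BR}, so each $\Ext^i_E(k,k)$ is finite dimensional. Since $E$ is finite free over $A$, Lemma \ref{rank}(2) applies to $A$. Thus $R$ is Golod.

Assume now that $k$ has characteristic $2$.

\emph{Step 1. If $x\in kV_i$ with $i$ even, then $x^2$ is a $\partial_2$-boundary.} Let $Q\langle V'\rangle\to R$ be a Tate resolution with divided power variables. Lifting the identity of $R$ gives a quasi-isomorphism of DG algebras $k[V]\to k\langle V'\rangle$. In characteristic $2$ the element $x^2$ is a cycle. It maps to zero, because $a^2=2a^{(2)}$ for every $a\in k\langle V'\rangle$ of positive even degree. So $x^2=\partial w$ for some $w$. Comparing quadratic parts gives $x^2=\partial_2w_1$, where $w_1$ is the linear part of $w$.

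\emph{Step 2. $A$ has finite global dimension.} Let $\g_0$ be the sum of $\pi^{>r}$ and all even components of $\pi$. It is an extension of a finite dimensional even Lie algebra by a free one. So there is an integer $g$ with $\h^{>g}(\g_0)=0$.

Adjoin to $\g_0$ a homogeneous basis of the odd components of degrees between $3$ and $r$, one element at a time, in nonincreasing order of degree. This gives subalgebras $\g_0\subset\dots\subset\g_m=\pi^{\geq2}$, where $\g_{i-1}$ contains all brackets and squares of $\g_i$. Hence $C(\g_{i-1})=C(\g_i)/(x)$ for a polynomial variable $x$ which is a cycle. There are exact sequences
$$\h^l(\g_{i-1})\to\h^l(\g_i)\xrightarrow{\,x\,}\h^{l+1}(\g_i).$$
If $\h^{>g}(\g_{i-1})=0$, then $x$ acts injectively on $\h^{>g}(\g_i)$. By Step 1, $x^2$ acts as zero, so $\h^{>g}(\g_i)=0$. The claim follows by induction.

\emph{Step 3. $A$ has global dimension at most one.} Let $q>r$ be a power of $2$, and let $f_1,\dots,f_c$ be a homogeneous basis of the even components of $\pi$ of degree at most $r$. The elements $f_i^q$ are primitive. Together with $\pi^{>r}$ they generate a Hopf subalgebra $B\subseteq A$. By Lemma \ref{rank}(1), $B$ has global dimension at most one.

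Since $\operatorname{ad}(f_i^q)=\operatorname{ad}(f_i)^q$, the $f_i^q$ are central in $U(\pi^{\geq2}/\pi^{>r})$. So $A\otimes_Bk$ is finite dimensional by the Poincar\'e--Birkhoff--Witt theorem, and it contains a copy of $k$. Let $h$ be the global dimension of $A$. The functor $\Tor^A_h(k,-)$ is left exact, and therefore
$$0\neq\Tor_h^A(k,k)\subseteq\Tor_h^A(k,A\otimes_Bk)=\Tor_h^B(k,k).$$
Thus $h\leq1$, and $R$ is Golod.
\end{proof}
\end{chunk}

\section{Golod rings of finite syzygy type}\label{Sec-nec}

The main result of this section is Theorem \ref{nec}. From here through Proposition \ref{step}, $R=Q/I$ is complete and singular, $(Q,\n)$ is a complete regular local ring with $\n=(x_1,\dots,x_e)$, and $I\subseteq\n^2$.

\begin{chunk}
\textbf{A graded model.} With the convention $\n^j=Q$ for $j\leq0$, set
$$\cQ=\bigoplus_{j\in\mathbb Z}\n^jT^j,\qquad t=T^{-1},\qquad y_i=x_iT,\qquad\cR=\cQ/IT^2\cQ.$$
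The ring $\cQ$ is regular. Its unique maximal homogeneous ideal is generated by the regular sequence $y_1,\dots,y_e,t$. We have $\cQ/(t)=k[y]$ and $\cQ/(y)=k[t]$. Also $\cR_0=R$, $\cR_1=\m$, and $\cR_2=\m^2$.

Let $Y$ be the blow-up of $\n$, and let $D\cong\mathbb P^{e-1}_k$ be its exceptional divisor. Since $\cQ_{\geq0}=\Sym_Q\n$, the scheme $X=X(R)$ is $\Proj\cR_{\geq0}\subseteq Y$. Its ideal sheaf is $I\cO_Y(2D)$.

A graded $\cQ$-module $\cN$ defines a sheaf on $Y$ and a $Q$-module $\overline{\cN}=\cN/(t-1)\cN$. Both functors are exact. We call a finitely generated $\cN$ \emph{linear} if $\Tor_i^{\cQ}(\cN,k)$ lies in degree $i$ for all $i$. In that case $\overline\cN=\cN_0$.

For a $Q$-module $M$, the Rees module $\cQ M=\bigoplus_j\n^jMT^j$ has $t$ as a regular element, with quotient $\gr_\n M$. As $IT^2\cQ\cong(\cQ I)(-2)$, the presentation $Q/I$ is Koszul if and only if
\begin{equation}\label{star}
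\Tor_i^{\cQ}(\cR,k)\text{ lies in degree }i+1\text{ for all }i\geq1.\tag{$*$}
\end{equation}

Let $F$ be a minimal complex of finite free $R$-modules. Reading its matrices in $\cR_1=\m$ gives a complex $F^{\cR}$ with terms $F_i\otimes_R\cR(-i)$. We write $F^X$ for the associated complex of vector bundles on $X$.
\end{chunk}

\begin{lem}\label{rows}
Let $\mathcal C$ be a bounded below complex of finitely generated graded $\cQ$-modules. If $\Tor_i^\cQ(\mathcal C,k)$ lies in degrees $i$ and $i+1$ for all $i$, then $\pd_\cQ\mathcal C=\pd_Q\overline{\mathcal C}$.
\end{lem}

\begin{proof}
In a minimal graded free resolution of $\mathcal C$, the entries of the differential are nonunits of degree $0$, $1$, or $2$. Such elements lie in $(y)$, so they specialize into $\n$ at $t=1$. The resolution therefore specializes to a minimal free resolution of $\overline{\mathcal C}$.
\end{proof}

\begin{lem}\label{dense}
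Every sheaf $L$ of finite length on $X$ is the sheaf of a graded $\cR$-module $\cL$ such that $\cL$ is linear over $\cQ$ and $\overline\cL$ has finite length.
\end{lem}

\begin{proof}
Take an exact sequence $0\to\mathcal K\to\cO_Y^b\to L\to0$. For $s\gg0$ put $M_0=\h^0(\cO_Y(s)^b)$ and $M_1=\h^0(\mathcal K(s+1))\subseteq\n M_0$. Then $\n^jM_1=\h^0(\mathcal K(s+1+j))$ for $j\geq0$. The modules $\gr_\n M_0$ and $\gr_\n M_1$ are high truncations of fixed finitely generated graded $k[y]$-modules, so they have linear resolutions. Hence the cokernel $\cL$ of the inclusion $(\cQ M_1)(-1)\to\cQ M_0$ is linear. Its sheaf is $L(s)\cong L$.

The module $\cL$ is generated in degree $0$, and $\cL_2$ embeds in $\h^0(L(s+2))$. So $IT^2$ annihilates $\cL$. Finally, $\overline\cL=M_0/M_1$ has finite length because $L$ is supported on $D$.
\end{proof}

\begin{theorem}\label{nec}
If $R$ is Golod and has finite syzygy type, then \eqref{star} holds, and $X$ is regular outside a finite set of closed points.
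\end{theorem}

\begin{proof}
\emph{Step 1. A DG model of $\cR$.} Let $Q[V]$ be the minimal model of $R$. Let $\cA\subseteq Q[V][T^{\pm1}]$ be the $\cQ$-subalgebra generated by the elements $vT^{i+1}$ with $v\in V_i$. A term of $\partial v$ with coefficient $c\in Q$ and word length $l$ acquires the coefficient $cT^{2-l}$ in the new variables. This lies in $\cQ$, because $\partial v\in(\n,V)^2$. So $\cA$ is a DG algebra, degreewise finite free over $\cQ$, with
$$\overline\cA=Q[V],\qquad\h_0(\cA)=\cR,\qquad\cA\otimes_\cQ k=(k[V],\partial_2).$$
A monomial of homological degree $i$ and word length $l$ has internal degree $i+l$. Since $R$ is Golod, \ref{Lie} shows that $\h_i(\cA\otimes_\cQ k)$ lies in degree $i+1$ for $i\geq1$. Lemma \ref{rows} gives $\pd_\cQ\cA=\pd_QR\leq e$. To prove \eqref{star}, it remains to show that $\h_{>0}(\cA)=0$.

\emph{Step 2. Test modules.} For a closed point $p\in X$, let $\cA_p$ be the stalk at $p$ of the sheaf defined by $\cA$. Let $\cL$ be given by Lemma \ref{dense} for the sheaf $L=\kappa(p)$, and put $M_p=\overline\cL$.

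The bar construction over $\cA\otimes_\cQ k$ shows that $\Tor^\cA(\cL,k)$, as a bigraded vector space, is a subquotient of
$$\Tor^\cQ(\cL,k)\otimes_k\bigoplus_{l\geq0}\bigl(\h_{>0}(\cA\otimes_\cQ k)[1]\bigr)^{\otimes l}.$$
In this space the internal degree equals the homological degree. So the minimal semifree resolution $\cF$ of $\cL$ over $\cA$ has a basis in bidegrees $(i,i)$, and the matrices of $\cF\otimes_\cA\cR$ have entries in $\cR_1=\m$. At $t=1$ this complex becomes a free resolution $F$ of $M_p$ over $R$, which is therefore minimal. Thus $\cF\otimes_\cA\cR=F^\cR$. For every closed point $w\in X$ we obtain
\begin{equation}\label{tor}
\h_i(F^X\otimes\kappa(w))\cong\Tor_i^{\cA_w}(L_w,\kappa(w)).\tag{$**$}
\end{equation}

\emph{Step 3. Almost all closed points are regular.} For a module $N$ with minimal resolution $F_N$, let $Z(N)$ be the set of closed points $w\in X$ with $\h_1(F_N^X\otimes\kappa(w))\neq0$. Then $Z(N\oplus N')=Z(N)\cup Z(N')$. By \eqref{tor}, $Z(\Omega^nM_p)\subseteq\{p\}$ for all $n$.

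Take $G$ and $n_0$ as in Lemma \ref{alln}. Let $\Sigma$ be the finite set of points $p$ such that $Z(G')=\{p\}$ for some indecomposable summand $G'$ of $G$. If $p\notin\Sigma$, then $Z(\Omega^nM_p)$ is empty for all $n\geq n_0$. By \eqref{tor}, $\kappa(p)$ is then a perfect DG $\cA_p$-module.

J\o rgensen's amplitude inequality \cite{Jo} says that a nonzero perfect DG module over a commutative Noetherian local DG algebra with bounded homology has amplitude at least that of the algebra. It applies to $\cA_p$ by Step 1. Hence $\cA_p$ is quasi-isomorphic to $\cO_{X,p}$. This ring is regular, since its residue field is perfect as a complex over it.

\emph{Step 4. Conclusion.} Since $\overline\cA$ resolves $R$, the finitely generated module $\h_{>0}(\cA)$ is killed by a power of $t$. Its sheaf is thus supported on $X\cap D$, and the closed points of the support lie in $\Sigma$. So every prime in the support of $\h_{>0}(\cA)$ contains $t$ and has height at least $e-1$ in $k[y]$. It therefore has height at least $e$ in $\cQ$. Suppose the support is nonempty, and localize at one of its minimal primes. Since $\pd_\cQ\cA\leq e$, this contradicts the acyclicity lemma \cite{PS}. So \eqref{star} holds.

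By \ref{known}, $X$ is regular outside $D$. A nonclosed singular point in $D$ would specialize to infinitely many singular closed points. Hence the singular locus of $X$ is contained in $\Sigma$.
\end{proof}

\section{Syzygies and descendants}

In this section we compare high syzygies over $R$ with those at the singular points of $X$, and then prove Theorem \ref{T1}. We assume \eqref{star} through Proposition \ref{step}.

\begin{chunk}
\textbf{Linear $R$-modules.} The functor $\cN\mapsto\overline\cN=\cN_0$ is fully faithful on linear $\cQ$-modules and maps of degree zero. It is faithful because these modules are generated in degree $0$. It is full because a homomorphism of $Q$-modules lifts to free presentations, and the lifting matrices have entries in $Q=\cQ_0$.

Call an $R$-module $N$ \emph{linear} if $N=\overline\cN$ for a graded $\cR$-module $\cN$ that is linear over $\cQ$. Write $N^\sharp$ for the sheaf of $\cN$ on $X$. Then $N\mapsto N^\sharp$ is an additive functor, and summands of linear modules are linear. The module $k$ is linear, with $\cN=k[t]$ and $k^\sharp=0$.

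Call a minimal bounded below complex $F$ of finite free modules over a local ring \emph{admissible} if it has bounded homology and $\depth F\geq0$. Put $C_n(F)=\operatorname{Coker}(F_{n+1}\to F_n)$. For any local ring $A$ set
$$\sS_n(A)=\add\{C_n(F)\mid F\text{ is admissible over }A\}\supseteq\Omega^n\md(A).$$
Allowing complexes will keep the exponent $n$ fixed in the induction.
\end{chunk}

Part (2) below is a graded counterpart of Lescot's theorem \cite{Les} that high syzygies over a Golod ring are Golod modules.

\begin{lem}\label{linear}
\begin{enumerate}
\item If $N$ is linear with minimal resolution $F$, then $\Omega N$ is linear, and $F^\cR$ resolves $\cN$. Moreover, $R$ is Golod.
\item If $F$ is admissible, then $\pd_\cQ F^\cR\leq e$. For $n>e$ the module $C_n(F)$ is linear, with sheaf $C_n(F^X)(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a minimal cover $0\to\mathcal K\to\cR^b\to\cN\to0$. For $i\geq1$, the map $\Tor_i^\cQ(\cR^b,k)\to\Tor_i^\cQ(\cN,k)$ vanishes for degree reasons. For $i=0$ it is bijective. The long exact sequence shows that $\mathcal K(1)$ is linear, and $\overline{\mathcal K}=\Omega N$. Iterating gives the assertion on $F^\cR$.

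The same sequence gives $zP^Q_{\Omega N}=P^Q_N-b\bigl(1-z(P^Q_R-1)\bigr)$ for the Poincar\'e series. Summing over the syzygies of $k$ yields $(1+z)^e=P_k^R\cdot\bigl(1-z(P^Q_R-1)\bigr)$. So $R$ is Golod.

(2) Put $\cF=F^\cR$. By \eqref{star}, the modules $\Tor^\cQ_i(-,k)$ of $\cF$, $\cF_{<n}$, and $\cF_{\geq n}$ lie in degrees $i$ and $i+1$. Lemma \ref{rows} gives $\pd_\cQ\cF=\pd_QF\leq e$. So for $n>e$ the complex $\cF_{\geq n}$ has homology only in degree $n$, where it is $C_n(\cF)$. For $i\geq n$, the module $\Tor_i^\cQ(\cF_{\geq n},k)$ embeds in $\Tor^\cQ_{i-1}(\cF_{<n},k)$, so it lies in degree $i$. Thus $C_n(\cF)(n)$ is linear.
\end{proof}

\begin{lem}\label{coh}
Let $M$ and $N$ be linear. Then:
\begin{enumerate}
\item $\h^a_{(y)}(\cN)_j=0$ for $j>-a$. In particular, $\h^a(X,N^\sharp(-a))=0$ for $a\geq1$.
\item If $N^\sharp=0$, then $\m N=0$.
\item The map $\Hom_R(M,N)\to\Hom_X(M^\sharp,N^\sharp)$ is surjective.
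\end{enumerate}
\end{lem}

\begin{proof}
The sequence $y$ is regular on $\cQ$ with quotient $k[t]$. So $\h^a_{(y)}(\cQ)$ vanishes for $a\neq e$, and it lies in degrees at most $-e$ for $a=e$. By the linear resolution of $\cN$, the module $\h^a_{(y)}(\cN)$ is a subquotient of a sum of copies of $\h^e_{(y)}(\cQ)(a-e)$. This proves (1).

It follows that $\cN_0\to\h^0(N^\sharp)$ is surjective and $\cN_1\to\h^0(N^\sharp(1))$ is injective. Since $\m N=t\cN_1$, we get (2).

For (3), use a presentation $\cR(-1)^{b_1}\to\cR^{b_0}\to\cM\to0$. A morphism $M^\sharp\to N^\sharp$ consists of $b_0$ sections of $N^\sharp$ satisfying $b_1$ relations in $\h^0(N^\sharp(1))$. The sections lift to $\cN_0$, and the lifts satisfy the relations in $\cN_1$.
\end{proof}

The next lemma is modeled on a result of Kobayashi and Takahashi \cite{KT}. They showed that over a singular Cohen--Macaulay ring of minimal multiplicity and dimension $d$, every Ulrich module is a quotient of a sum of copies of $\Omega^dk$.

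\begin{lem}\label{cover}
For every linear $N$, there is an exact sequence $0\to\cN'\to\cU\to\cN\to0$ of graded $\cR$-modules, linear over $\cQ$, with $\overline\cU\in\add\bigl(\bigoplus_{a=0}^e\Omega^ak\bigr)$.
\end{lem}

\begin{proof}
Put $P=k[t]=\cR/(y)$. By Lemma \ref{linear}(1), $P$ has a free resolution over $\cR$ whose $i$-th term is generated in degree $i$. Lemma \ref{coh}(1) and the spectral sequence $\Ext^i_\cR(P,\h^l_{(y)}(\cN))\Rightarrow\Ext^{i+l}_\cR(P,\cN)$ give
$$\Ext^a_\cR(P,\cN)_j=0\quad\text{for }j>-a.$$

Let $K$ be the Koszul complex of $y$ on $\cR$. Then $\h_0(K)=P$. By \eqref{star}, $\h_i(K)=\Tor_i^\cQ(\cR,P)$ is a sum of copies of $P(-i-1)$ for $i\geq1$. Since $\Ext_\cR^{a-i}(P,\cN)_{-a+i+1}=0$, we get $\Ext^a_\cR(\tau_{\geq1}K,\cN)_{-a}=0$. Hence the natural map
$$\Ext^a_\cR(P,\cN)_{-a}\to\Ext^a_\cR(K,\cN)_{-a}\cong\Tor^\cQ_{e-a}(\cN,P)_{e-a}=\Tor^\cQ_{e-a}(\cN,k)$$
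is surjective. The isomorphism here is the self-duality of $K$.

Let $\cU_a$ be the linear module corresponding to $\Omega^ak$. Each class in $\Ext^a_\cR(P,\cN)_{-a}$ is the image of the tautological class in $\Ext^a_\cR(P,\cU_a)_{-a}$ under a map $\cU_a\to\cN$. By naturality, a finite sum $\cU\to\cN$ of such maps, with $0\le a\le e$, is surjective on all $\Tor^\cQ_i(-,k)$. It is therefore surjective, and its kernel is linear.
\end{proof}

We write $\underline{\Hom}$ for homomorphisms modulo those factoring through free modules.

\begin{lem}\label{compare}
Assume that $X$ is regular outside a finite set $\Sigma$ of closed points. Let $n\geq2e$, let $M\in\sS_n(R)$, and let $N$ be linear. Then $M^\sharp$ is locally free outside $\Sigma$, and:
\begin{enumerate}
\item $\Hom_R(M,N)\to\bigoplus_{p\in\Sigma}\underline{\Hom}(M^\sharp_p,N^\sharp_p)$ is surjective.
\item $\Ext^1_X(M^\sharp,N^\sharp)\to\bigoplus_{p\in\Sigma}\Ext^1(M^\sharp_p,N^\sharp_p)$ is injective.
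\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M=C_n(F)$ with $F$ admissible. Put $j=n-e\geq e$ and $\mathcal G=C_e(F^X)(n)$. Lemma \ref{linear}(2) gives an exact sequence
$$0\to M^\sharp\to\cO_X(1)^{b_1}\to\dots\to\cO_X(j)^{b_j}\to\mathcal G\to0.$$
For $w\notin\Sigma$, the ring $\cO_{X,w}$ is a regular quotient of $\cO_{Y,w}$. Hence $\pd_{\cO_{X,w}}F^X_w\leq\pd_{\cO_{Y,w}}F^X_w\leq e$. So $\mathcal G$ and $M^\sharp$ are locally free outside $\Sigma$.

By Lemma \ref{coh}(1), $\Ext^a_X(\cO_X(a),N^\sharp)=0$ for $a\geq1$. The iterated connecting maps thus give a surjection and an injection
$$\Hom_X(M^\sharp,N^\sharp)\twoheadrightarrow\Ext^j_X(\mathcal G,N^\sharp),\qquad\Ext^1_X(M^\sharp,N^\sharp)\hookrightarrow\Ext^{j+1}_X(\mathcal G,N^\sharp).$$

The sheaves $\mathcal Ext^i(\mathcal G,N^\sharp)$ with $i>0$ are supported on $\Sigma$. As $X$ is covered by $e$ affine open sets, coherent cohomology vanishes in degrees at least $e$. The local-to-global spectral sequence therefore gives
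$$\Ext^i_X(\mathcal G,N^\sharp)\cong\bigoplus_{p\in\Sigma}\Ext^i(\mathcal G_p,N^\sharp_p)\quad\text{for }i\geq e.$$
Connecting maps commute with taking stalks, so (2) follows.

The module $\Ext^j(\mathcal G_p,N^\sharp_p)$ is the quotient of $\Hom(M_p^\sharp,N_p^\sharp)$ by the maps extending to $\cO_X(1)_p^{b_1}$. It thus surjects onto $\underline{\Hom}(M^\sharp_p,N^\sharp_p)$. Together with Lemma \ref{coh}(3), this gives (1).
\end{proof}

For a complete local ring $A$, let $\nu_n(A)$ be the number of isomorphism classes of nonfree indecomposable modules in $\add\Omega^n\fl(A)$.

\begin{prop}\label{step}
Assume that $X$ is regular outside a finite set $\Sigma$ of closed points. Let $n\geq2e$ and $A_p=\widehat\cO_{X,p}$. Then:
\begin{enumerate}
\item If $\sS_n(A_p)$ has finite representation type for all $p\in\Sigma$, then so does $\sS_n(R)$.
\item $\nu_n(R)\geq1+\sum_{p\in\Sigma}\nu_n(A_p)$.
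\item Each $A_p$ has embedding dimension at most $e$ and depth at least $\depth R$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi(M)=(M^\sharp_p\otimes A_p)_{p\in\Sigma}$. This is a functor from $\sS_n(R)$ to the product of the stable module categories of the $A_p$. The stable Hom modules in Lemma \ref{compare}(1) have finite length, so completion does not change them. Hence $\Phi$ is full.

If $F$ is admissible, then $\depth F^X_p\geq0$ by Lemma \ref{linear}(2), since $\dim\cO_{Y,p}=e$. So $F^X_p\otimes A_p$ is the sum of an admissible complex and a contractible one. Thus the $p$-component of $\Phi(M)$ lies in $\sS_n(A_p)$ up to free summands.

(1) Let $M\in\sS_n(R)$ be indecomposable, so that $\End_R(M)$ is local.

Suppose that $\Phi(M)\neq0$. By fullness, its endomorphism ring is local. So $\Phi(M)$ is represented by one nonfree indecomposable module in one of the categories $\sS_n(A_p)$. Let $M'$ be indecomposable with $\Phi(M')\cong\Phi(M)$, and lift mutually inverse isomorphisms to $f\colon M\to M'$ and $g\colon M'\to M$. Then $1-gf$ is not a unit, so $gf$ is a unit, and $M\cong M'$. Hence there are only finitely many such $M$.

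Suppose that $\Phi(M)=0$, so that $M^\sharp$ is locally free. If $M^\sharp=0$, then $M\cong k$ by Lemma \ref{coh}(2). Otherwise, take $\cU\to\cM$ as in Lemma \ref{cover}. The associated sequence of sheaves splits locally, hence globally by Lemma \ref{compare}(2). By Lemma \ref{coh}(3), a splitting lifts to a map $M\to\overline\cU$. The composite $\varphi\colon M\to\overline\cU\to M$ satisfies $(1-\varphi)^\sharp=0$, so $\varphi$ is a unit. In either case $M$ is a summand of $\bigoplus_{a=0}^e\Omega^ak$.

(2) Let $H$ be a nonfree indecomposable summand of $\Omega^n_{A_p}L$, where $L$ has finite length. By Lemma \ref{dense}, $L=N^\sharp$ for a linear module $N\in\fl(R)$. By Lemma \ref{linear}(1), $\Phi(\Omega^nN)\cong\Omega^n_{A_p}L$. The proof of (1) shows that $\Phi$ sends indecomposable modules to indecomposable objects or to zero. Thus $H\cong\Phi(M)$ for an indecomposable summand $M$ of $\Omega^nN$, and distinct pairs $(p,H)$ give distinct $M$. The nonzero module $\Omega^nk$ is killed by $\Phi$, so it supplies one more indecomposable module. None of these modules is free. Indeed, a linear $\cN$ with $\overline\cN=R$ would be $\cQ/IT\cQ$, which $IT^2$ does not annihilate, by Nakayama's lemma.

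(3) By Lemma \ref{rows}, $\pd_\cQ\cR=\pd_QR$. So $\cO_{X,p}$ has projective dimension at most $e-\depth R$ over the $e$-dimensional regular ring $\cO_{Y,p}$.
\end{proof}

\begin{chunk}\label{proofT1}
\begin{proof}[Proof of Theorem \ref{T1}]
The implication $(2)\Longrightarrow(1)$ is clear.

$(3)\Longrightarrow(2)$. Fix $n$. We claim that $\sS_n(R)$ has finite representation type for every complete $R$ satisfying (3) with $2e\leq n$. We argue by induction on the number of singular descendants. If $R$ is regular, then $\sS_n(R)$ consists of free modules. Otherwise \eqref{star} holds. Let $\Sigma$ be the finite set of singular closed points of $X$. By induction, $\sS_n(A_p)$ has finite representation type for $p\in\Sigma$. By \ref{known}, each $\cO_{X,p}$ then has an isolated singularity. Every point of $X$ specializes to a closed point, so $X$ is regular outside $\Sigma$. Proposition \ref{step}(1) proves the claim.

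For arbitrary $R$ satisfying (3), the completions of the modules in $\Omega^{2e}\md(R)$ thus have finitely many indecomposable summands. Choose a finite direct sum $G$ of modules in $\Omega^{2e}\md(R)$ such that all these summands occur in $\widehat G$. Then $\Omega^{2e}\md(R)\subseteq\add G$ by \ref{known}, which proves (2).

By Lemma \ref{linear}(1), condition (3) also implies that all descendants are Golod.

Conversely, assume (1). Assume also that all descendants are Golod, or that one of (a)--(c) holds. We may take $R$ complete. Fix $n\geq2e$ with $\nu_n(R)<\infty$. We prove (3) by induction on $\nu_n(R)$; there is nothing to prove if $R$ is regular.

The ring $R$ is Golod. In cases (a) and (b) this is Theorem \ref{T2}. In case (c), $R$ has minimal multiplicity by \cite[Proposition 4.10]{DKLO}, so it is Golod \cite[Section 5.2]{Av98}. By Theorem \ref{nec}, $R$ has a Koszul presentation, and the singular locus $\Sigma$ of $X$ is a finite set of closed points. Proposition \ref{step}(2) gives $\nu_n(A_p)<\nu_n(R)$ for $p\in\Sigma$.

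It remains to check that $A_p$ inherits the additional assumption. This is clear for the assumption on descendants and for (a). For (b) it follows from Proposition \ref{step}(3). In case (c), the tangent cone of $R$ is Cohen--Macaulay of minimal multiplicity \cite{Sa}, so it is defined by quadrics. Then $X$ is the usual blow-up and has dimension $2$. By Proposition \ref{step}(3), $A_p$ is Cohen--Macaulay of dimension $2$, and its residue field is $k$. By induction each $A_p$ satisfies (3), and hence so does $R$.
\end{proof}
\end{chunk}

\section{Applications and examples}\label{Sec-ex}

In this section $k$ is an arbitrary field. The statements below need no restriction on the characteristic or the codepth.

\begin{cor}\label{linres}
Let $e,s\geq2$, and let $J\subseteq k[x_1,\dots,x_e]$ be a nonzero homogeneous ideal with an $s$-linear resolution. Put $R=k[[x_1,\dots,x_e]]/(J)$, and let $Z\subseteq\mathbb P^{e-1}$ be the subscheme defined by $J$.
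\begin{enumerate}
\item If $s=2$, then $R$ has finite syzygy type if and only if $Z$ is regular or empty.
\item Let $s=3$. If $Z$ is empty or is a reduced finite set of $k$-rational points, then $R$ has finite syzygy type. If $\dim Z\geq1$, then it does not.
\item If $s\geq4$, then $R$ does not have finite syzygy type.
\end{enumerate}
\end{cor}

\begin{proof}
The given presentation is Koszul, so $R$ is Golod by Lemma \ref{linear}(1). On the chart with coordinates $x_1$ and $u_i=x_i/x_1$, the scheme $X$ is defined by
$$x_1^{s-2}J(1,u_2,\dots,u_e).$$

If $s=2$, the completed local ring of $X$ at a closed point $z\in Z$ is $\widehat\cO_{Z,z}[[x_1]]$. It is regular if $Z$ is regular at $z$, and otherwise it has a nonisolated singularity. If $s=3$, the singular closed points of $X$ are those of $Z$. If $s\geq4$, then $X$ is singular along $D$. Theorem \ref{nec} now gives all the negative assertions, and Theorem \ref{T1} completes the proof of (1).

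Let $s=3$. At a reduced isolated rational point of $Z$, the completed local ring of $X$ is $k[[x_1,u_2,\dots,u_e]]/(x_1u_2,\dots,x_1u_e)$. Its ideal has a $2$-linear resolution and defines the disjoint union of a hyperplane and a point. So its quadratic blow-up is regular, and Theorem \ref{T1} gives the rest of (2).
\end{proof}

\begin{ex}
(1) For $e,s\geq2$, the ring $k[x_1,\dots,x_e]/(x_1,\dots,x_e)^s$ has finite syzygy type exactly when $s\leq3$. All these rings have an isolated singularity and Grothendieck group $\mathbb Z$. So the criterion of \cite[Theorem 1.1(2)]{DKLO} does not distinguish them.

(2) The ideal of six rational points of $\mathbb P^2$ not lying on a conic has a $3$-linear resolution. The cone over them is a curve singularity of multiplicity $6$ and embedding dimension $3$ that has finite syzygy type. Its quadratic blow-up is a projective plane with six transversal branches attached. Thus rings that are not Cohen--Macaulay occur even among the descendants of reduced curves.

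(3) The ring $R=k[[x,y]]/(x^3,x^2y,y^3)$ has codepth $2$, and $X(R)=\mathbb P^1$ is regular. Its ideal is generated by cubics and has a minimal syzygy with quadratic entries, so \eqref{star} fails. By Theorems \ref{T2} and \ref{nec}, $R$ does not have finite syzygy type. Hence the Koszul condition in Theorem \ref{T1}(3) cannot be omitted.
\end{ex}

\begin{rem}
A principal ideal is a Koszul module. For a hypersurface $Q/(f)$, the quadratic blow-up divides $f$ by the square of a local equation of $D$. This is the transformation used classically to resolve double points and to recognize simple curve singularities. Theorem \ref{T1} can thus be viewed as extending the relation between finite Cohen--Macaulay type and simple singularities \cite{BGS} beyond hypersurfaces.
\end{rem}

\end{document}
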